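\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\HSpin}{HSpin}
\DeclareMathOperator{\PGO}{PGO}
\DeclareMathOperator{\CH}{CH}
\newcommand{\mz}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\ls}[1]{(\!(#1)\!)}

\title{Pfister involutions and products of quaternions}
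\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pfister algebras with involution are compared with tensor products of
quaternion algebras with involution. It is shown that, in degree $2^n$ and
index $2^d$, the two classes coincide exactly when $n\le3$ or $d\le1$. In all
other cases, division algebras included, Pfister involutions are constructed
which do not even stabilise three commuting quaternion subalgebras. In degree
$16$, products of quaternions are characterised by the splitting of a group of
type $E_8$. A criterion in terms of cohomological invariants of degrees $3$
and $5$ is deduced.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Up to a scalar, a Pfister form is a tensor product of binary forms. For a
central simple algebra with orthogonal involution, this suggests two
conditions. One may ask that the algebra with involution be a tensor product
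of quaternion algebras with involution, or only that the involution become
adjoint to a Pfister form whenever the algebra is split.

Bayer-Fluckiger, Parimala and Qu\'eguiner-Mathieu \cite{BPQ} asked whether the
two conditions are equivalent. They proved this up to degree $8$, and showed
directly that the first implies the second in degree $16$. Becher \cite{Be}
established that implication in every degree. Qu\'eguiner-Mathieu and Tignol
\cite{QT18} then found counterexamples to the converse, of degree $16$ and
index $4$ or $8$.

The purpose of this paper is to determine all degrees and indices for which the
converse holds, and to replace the degree $16$ theorem of \cite{BPQ} by an
equivalence. The results are stated in \S2, after a survey of earlier work. In
\S3, we construct Pfister involutions of index $4$ and arbitrarily large degree
which contain no product of three quaternions with involution. In \S4, we
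deform them into examples of every larger index, and in particular into
division algebras. In \S5, we prove that an algebra with involution of degree
$16$ is a product of quaternions if and only if it comes from an element of
order $2$ in the split group of type $E_8$, and we translate this in terms of
cohomological invariants.

\section{Notations}

All fields have characteristic different from $2$. General references are
\cite{Lam} and \cite{KMRT}.

\subsection{Quadratic forms and cohomology}

We write $\pf{a_1,\dots,a_n}=\bigotimes_i\qf{1,-a_i}$, and $I^nF$ for the $n$th
power of the fundamental ideal of the Witt ring $W(F)$. A form of dimension
$2^n$ in $I^nF$ is similar to a Pfister form (\cite{Lam}, X.5.6). By
Merkurjev's theorem \cite{Me81}, the Clifford invariant identifies
$I^2F/I^3F$ with the $2$-torsion $\Br_2(F)$ of the Brauer group, which is
therefore generated by the quaternion classes $(a,b)$. If $I^3F=0$, the same
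holds over every quadratic extension of $F$ (\cite{Lam}, ch.~XI, \S4).

A \emph{Laurent extension} of $F$ is a field $F\ls{u_1}\cdots\ls{u_r}$, with
$r\ge0$. It preserves the index of central simple algebras. A field of rational
functions over a Laurent extension of $F$ embeds in a larger Laurent extension.

\subsection{Algebras with involution}\label{awi}

Algebras with involution are central simple, and involutions are of the first
kind. We denote by $F_A$ the function field of the Severi--Brauer variety of
$A$. We say that $(A,\sigma)$ \emph{contains} $(P,\tau)$ if there is an
embedding $P\to A$ compatible with the involutions.

For a non-degenerate hermitian or skew-hermitian form $h$, we let $\Ad(h)$ be
the adjoint algebra with involution. Two hermitian forms $h$, $h'$ over a
division algebra with involution satisfy $\Ad(h)\simeq\Ad(h')$ if and only if
they are \emph{similar}, that is $h'\simeq ch$ for some $c\in F^\times$
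(\cite{KMRT}, (12.34)). If $\Ad(H)$ has an isotropic right ideal of reduced
dimension $e$, then $H$ is the orthogonal sum of a hyperbolic form and a form
$h$ with $\deg\Ad(h)=\deg\Ad(H)-2e$. By Witt cancellation, $\Ad(h)$ depends
only on $\Ad(H)$ and $e$, up to isomorphism.

\section{Two classes of algebras with involution}

\subsection{Known results}

We use the terminology of \cite{BPQ}.

\begin{defn}
An algebra with orthogonal involution $(A,\sigma)$ is a \emph{Pfister algebra
with involution} if $\sigma_{F_A}$ is adjoint to a Pfister form. An algebra
with involution, of either type, is a \emph{product of $n$ quaternions with
involution} if it is isomorphic to $\bigotimes_{i=1}^n(Q_i,\sigma_i)$, where
the $Q_i$ are quaternion algebras.
\end{defn}

In the second case, each $Q_i$ is generated by two anticommuting elements $v$
such that $v^2\in F^\times$ and $\sigma_i(v)=\pm v$. We call the resulting $2n$
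elements \emph{standard generators}.

\begin{theo}\label{known}
Let $(A,\sigma)$ be an algebra with orthogonal involution.
\begin{enumerate}
\item {\rm(\cite{Be}, Theorem 1)} If it is a product of quaternions with
involution, it is a Pfister algebra with involution.
\item {\rm(\cite{BPQ}, Proposition 2.10, and \cite{Be}, Theorem 2)} The
converse holds if $A$ has degree at most $8$ or index at most $2$.
\end{enumerate}
\end{theo}

A third class is considered in \cite{BPQ}: the algebras of $2$-power degree
whose involution is hyperbolic over every extension over which it is isotropic.
By Karpenko's hyperbolicity theorem \cite{Ka10}, this is the class of Pfister
algebras with involution.

The counterexamples to the converse in (\cite{QT18}, Theorem 1.3) have degree
$16$ and index $4$ or $8$, in characteristic $0$. They are orthogonal sums of
two involutions of degree $8$, so the underlying algebras are not division
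algebras.

Our source of Pfister involutions is the following consequence of Becher's
theorem.

\begin{lem}\label{sum}
Let $H=H_1\perp\dots\perp H_N$ be a hermitian or skew-hermitian form such that
each $\Ad(H_j)$ is a product of $n$ quaternions with involution, of orthogonal
type. If $H$ is Witt equivalent to a form $h$ with $\deg\Ad(h)=2^n$, then
$\Ad(h)$ is a Pfister algebra with involution.
\end{lem}

\begin{proof}
Over a splitting field, Morita equivalence transforms each $H_j$ into a scalar
multiple of an $n$-fold Pfister form. Hence it transforms $h$ into a form of
dimension $2^n$ in $I^n$.
\end{proof}

\subsection{The range of the converse}

\begin{theo}\label{main}
Let $k$ be a field, and let $n\ge4$ and $2\le d\le n$. Over some extension
$\Omega$ of $k$, there is an anisotropic Pfister algebra with involution
$(A,\sigma)$ of degree $2^n$ and index $2^d$ which contains no product of three
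quaternions with involution. If $k$ has characteristic $0$, these properties
persist over every extension of $\Omega$ of odd degree.
\end{theo}

This is proven in \S4. The examples of large degree are thus not obtained by
adding quaternion factors to examples of small degree: whatever $n$ is, at most
two such factors can be split off. Together with Theorem~\ref{known}, we get:

\begin{coro}
Let $k$ be a field and $0\le d\le n$. The following are equivalent:
\begin{enumerate}
\item over every extension of $k$, every Pfister algebra with involution of
degree $2^n$ and index $2^d$ is a product of quaternions with involution;
\item $n\le3$ or $d\le1$.
\end{enumerate}
\end{coro}

\subsection{Degree $16$}\label{env}

Let $E_8$ be the split group of that type. It contains the split half-spin
group $\HSpin_{16}$, as the centraliser of an element $\varepsilon$ of order
$2$. Following Garibaldi (\cite{Ga}, \S\S4--6), we consider the maps
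\[
H^1(F,\PGO_{16})\longleftarrow H^1(F,\HSpin_{16})\longrightarrow H^1(F,E_8).
\]
They attach to a class $\eta\in H^1(F,\HSpin_{16})$ an algebra with orthogonal
involution $(A,\sigma)$ of degree $16$ and a group $G$ of type $E_8$. The
element $\varepsilon$ lies in $G(F)$, and its centraliser satisfies
$Z_G(\varepsilon)/\{1,\varepsilon\}\simeq\PGO^+(A,\sigma)$.

\begin{defn}
In this situation, $G$ is called an \emph{envelope} of $(A,\sigma)$.
\end{defn}

Envelopes exist if and only if the discriminant of $\sigma$ is trivial and one
component of its Clifford algebra is split (\cite{Ga}, \S4). They are not
unique. Garibaldi showed that $(A,\sigma)$ is a Pfister algebra with involution
if and only if the Rost invariant of an envelope vanishes over $F_A$. The
examples of \cite{QT18} show that the Rost invariant cannot detect products of
quaternions, and disprove Conjecture 16.1 of \cite{Ga}. In \S5, we prove:

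\begin{theo}\label{e8}
An algebra with orthogonal involution of degree $16$ is a product of
quaternions with involution if and only if it has a split envelope.
\end{theo}

Since a split group has trivial Rost invariant, this contains the degree $16$
theorem of (\cite{BPQ}, \S4). The proof does not use Theorem~\ref{known}.

\section{Algebras of index $4$}

Throughout this section, $n\ge4$ and $m=n-3$.

\subsection{A family of hermitian forms}

For $a_1,a_2,b\in F^\times$, independent modulo squares, we put
\[
M=F(\sqrt{a_1},\sqrt{a_2}),\qquad M'=M(\sqrt b),\qquad
\cN=N_{M'/M}(M'^\times).
\]
The following lemma will be proven in \S\ref{base}.

\begin{lem}\label{field}
Every field $k$ has an extension $F$ with $I^3F=0$, for which there are
$a_1,a_2,b$ as above and $y_1,\dots,y_m\in M^\times$ such that
\begin{enumerate}
\item each class $(b,y_i)\in\Br_2(M)$ is extended from a class
$\alpha_i\in\Br_2(F)$;
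\item if $I\subset\{1,\dots,m\}$ is not empty, then
$y_I=\prod_{i\in I}y_i$ does not lie in $F^\times\cN$.
\end{enumerate}
\end{lem}

Fix such data. Let $K_0=F\ls{s_1}\ls{s_2}$ and
$D_0=(a_1,s_1)\otimes(a_2,s_2)$, with generators satisfying $i_\nu^2=a_\nu$ and
$j_\nu^2=s_\nu$. Let $\theta$ be the involution which fixes $i_1,j_1,i_2,j_2$.
Then $(D_0,\theta)$ is a product of two quaternions with orthogonal involution,
and $\theta$ is the identity on $M=F(i_1,i_2)$.

The algebra $D_0$ is the division ring of iterated skew Laurent series
$M\ls{j_1}\ls{j_2}$. For $P=(p_1,p_2)\in\mz^2$, conjugation by
$j^P=j_1^{p_1}j_2^{p_2}$ induces an element $\rho_P\in\Gal(M/F)$. For
$0\le l\le m$, we let
\[
K_l=K_0\ls{t_1}\cdots\ls{t_l},\qquad D_l=D_0\otimes K_l .
\]
A non-zero element of $D_l$ is an iterated Laurent series, and has a leading
coefficient in $M^\times$. The leading coefficient of an element of
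$K_l^\times$ lies in $F^\times$.

For $y\in M^\times$, let $h_l(y)$ be the diagonal hermitian form over
$(D_l,\theta)$ with the same entries as $y\pf{b,t_1y_1,\dots,t_ly_l}$. Thus
\begin{equation}\label{rec}
h_0(y)=\qf{y,-by},\qquad h_l(y)=h_{l-1}(y)\perp -t_l\,h_{l-1}(yy_l).
\end{equation}
We put $K=K_m$, $D=D_m$ and $(A_0,\sigma_0)=\Ad(h_m(1))$. This algebra has
degree $2^{m+3}=2^n$ and index $4$.

\begin{propo}\label{ind4}
\begin{enumerate}
\item The form $h_m(1)$ is Witt equivalent to $\Psi\otimes\qf1$ for some
$\Psi\in I^{n-2}K$, and $(A_0,\sigma_0)$ is a Pfister algebra with involution.
\item Over any Laurent extension $E$ of $K$, the algebra with involution
$(A_0,\sigma_0)$ is anisotropic and contains no product of three quaternions
with involution. In characteristic $0$, the same is true over every odd degree
extension of $E$.
\end{enumerate}
\end{propo}

For $n=4$, this is a generic sum of the kind used in \cite{QT18}. Non-isomorphic
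involutions of degree $8$ which become isomorphic after generic splitting, as
those adjoint to $h_0(1)$ and $h_0(y_1)$ do, were obtained in (\cite{QT12},
\S4) from examples of Hoffmann \cite{Ho} and Sivatski \cite{Si}.

\subsection{Proof of Proposition \ref{ind4}}

Choose $\psi_i\in I^2F$ with Clifford invariant $\alpha_i$. Since $I^3M=0$, we
have in $W(M)$
\[
(\psi_i)_M=\pf{b,y_i}\qquad\text{and}\qquad\pf{b,y_i,y_j}=0 .
\]
Expand $\pf{b,t_1y_1,\dots,t_my_m}$ by means of the Witt ring identity
$\pf{ty}=\pf t+t\pf y$. The terms involving two of the $y_i$ vanish. Hence,
over $MK=K(i_1,i_2)$, this form is Witt equivalent to
\[
\Psi=\pf{b,t_1,\dots,t_m}+\sum_{i=1}^m t_i\,\psi_i\prod_{j\ne i}\pf{t_j}
\ \in\ I^{m+1}K=I^{n-2}K .
\]
As $\theta$ is the identity on $MK$, scalar extension gives a homomorphism
$W(MK)\to W(D,\theta)$. So $h_m(1)$ is Witt equivalent to $\Psi\otimes\qf1$.
Write
\begin{equation}\label{psi}
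\Psi=\sum_{j=1}^Nc_j\pi_j,\qquad c_j\in K^\times,\quad
\pi_j=\pf{e_{j3},\dots,e_{jn}}.
\end{equation}
Each $\Ad(c_j\pi_j\otimes\qf1)=\Ad(\pi_j)\otimes(D,\theta)$ is a product of $n$
quaternions with involution, and (i) follows from Lemma~\ref{sum}.

For (ii), we need two lemmas. The first one is a version, for subalgebras, of
an argument in (\cite{QT18}, Propositions 2.2 and 2.3).

\begin{lem}\label{res}
Let $(V',h')$ and $(V'',h'')$ be anisotropic hermitian spaces over a division
algebra with involution $(\Delta,\theta)$ with centre $E$. Assume that
$V'\neq0$ and that $h''$ is not similar to $h'$; the case $V''=0$ is allowed.
Then $h=h'\perp th''$ is anisotropic over $\Delta\ls t$. If $\Ad(h)$ contains a
product of $p$ quaternions with involution, then there is a product $(P,\tau)$
of $p$ quaternions with involution over $E$ which is contained in $\Ad(h')$,
and also in $\Ad(h'')$ if $V''\ne0$.
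\end{lem}

\begin{proof}
If $x=t^ex_0+\cdots$ with $0\ne x_0\in V'$, then
$h'(x,x)=t^{2e}h'(x_0,x_0)+\cdots$ has order $2e$. Likewise, the values of
$th''$ on non-zero vectors have odd order. Hence $h$ is anisotropic, and the
sets $\Lambda_e=\{x: h(x,x)\in t^e\Delta[[t]]\}$ are given by
\[
\Lambda_0=V'[[t]]\oplus V''[[t]],\qquad
\Lambda_1=tV'[[t]]\oplus V''[[t]],\qquad \Lambda_{e+2}=t\Lambda_e .
\]
The form $h$ induces $h'$ on $\Lambda_0/\Lambda_1=V'$, and $t^{-1}h$ induces
$h''$ on $\Lambda_1/\Lambda_2=V''$.

Let $v$ be a standard generator of the given subalgebra. It is a similitude of
$h$ with multiplier $\pm v^2$. After scaling $v$, this multiplier is $c$ or
$ct$, with $c\in E^\times$. In the second case, $v$ maps each $\Lambda_e$ onto
$\Lambda_{e+1}$ and induces an isometry $ch'\simeq h''$, which is excluded.

So all the standard generators have their squares in $E^\times$, and preserve
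each $\Lambda_e$. The $E$-algebra $P$ they generate, with the induced
involution $\tau$, is a product of $p$ quaternions with involution. It acts
$\Delta$-linearly on $V'$ and $V''$, and the identity
$h(vx,x')=h(x,\tau(v)x')$ passes to these quotients. Since $P$ is simple, its
action on a non-zero space is faithful.
\end{proof}

\begin{lem}\label{nonsim}
The forms $h_l(y)$ are anisotropic. For $1\le l\le m$, the forms $h_{l-1}(1)$
and $h_{l-1}(y_l)$ are not similar.
\end{lem}

\begin{proof}
We show that, for $x\ne0$, the value $h_l(y)(x,x)$ is non-zero, and that its
leading coefficient is conjugate under $\Gal(M/F)$ to an element of
$\pm y\,y_I\cN$ for some $I\subset\{1,\dots,l\}$.

By \eqref{rec} and the computation of orders in the previous proof, it suffices
to treat $l=0$. If $x_1\in D_0$ has leading term $\mu j^P$, then
$\theta(x_1)yx_1$ has leading term
$j^P\mu y\mu j^P=\rho_P(y\mu^2)j^{2P}$. For $x=(x_1,x_2)$, let $j^P$ be the
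smallest monomial occurring in $x_1$ or $x_2$, with coefficients $\mu_1$ and
$\mu_2$. Then
\[
\theta(x_1)yx_1-\theta(x_2)byx_2
=\rho_P\bigl(y(\mu_1^2-b\mu_2^2)\bigr)j^{2P}+\text{higher terms},
\]
and $\mu_1^2-b\mu_2^2\ne0$ because $b$ is not a square in $M$. This proves the
assertion.

By Lemma~\ref{field}(ii), it follows that $h_{l-1}(y_l)$ represents no element
of $K_{l-1}^\times$. As $h_{l-1}(1)$ represents $1$, the two forms are not
similar.
\end{proof}

We now prove (ii). Anisotropy over $E$ follows from the two lemmas. Suppose
that $(A_0,\sigma_0)_E$ contains a product of three quaternions with
involution. By Lemma~\ref{res} with $V''=0$, so does $\Ad(h_m(1))$ over $K$.
Apply Lemma~\ref{res} to \eqref{rec} for $l=m,\dots,1$, as Lemma~\ref{nonsim}
allows. At the last step, we get an algebra with involution of degree $8$ over
$K_0$ which is contained in both $\Ad(h_0(1))$ and $\Ad(h_0(y_1))$. These two
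algebras have degree $8$, so they are isomorphic. This contradicts
Lemma~\ref{nonsim}.

Finally, assume the characteristic is $0$. An odd degree extension of a field
$E_0\ls u$ has the form $E_1\ls{(cu)^{1/e}}$, with $e$ and $[E_1:E_0]$ odd and
$c\in E_1^\times$. Since $X^e-c$ has a root in an odd degree extension $E_2$ of
$E_1$, this field is contained in $E_2\ls{u^{1/e}}$. By induction, every odd
degree extension of $E$ embeds in a field obtained from $E$ by replacing $F$
with an odd degree extension $F'$, and each variable with a root of odd order.

Such a root has the same square class as the variable. Moreover,
Lemma~\ref{field}(ii) remains true over $F'$, as one sees by taking norms from
$MF'$ to $M$ and using $M^{\times2}\subset\cN$. This was the only property of
the $y_i$ used in the proof of (ii), which therefore applies to the new field.
\qed

\subsection{Proof of Lemma \ref{field}}\label{base}

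Let $M'/F$ be a triquadratic extension as above, and let $\alpha\in\Br_2(F)$ be
split by $M'$. Then $\alpha_M=(b,y)$ for some $y\in M^\times$. We call $\alpha$
\emph{elementary} if $\alpha_M=(b,c)_M$ for some $c\in F^\times$, that is if
$y\in F^\times\cN$. We use the same term over any extension $E$ of $F$ for
which $M'\otimes E$ is a field. We have to find $F$ with $I^3F=0$, and classes
$\alpha_1,\dots,\alpha_m$ split by $M'$, no non-empty subsum of which is
elementary.

\begin{claim}\label{keep}
Let $E$ be either a Laurent extension of $F$, or the function field of the
affine quadric $\varphi=0$, where $\varphi$ is a $3$-fold Pfister form over
$F$. If $\alpha_E$ is elementary, so is $\alpha$.
\end{claim}

It is enough to find a $\Gal(M'/F)$-equivariant homomorphism
$\lambda:(M'\otimes E)^\times\to M'^\times$ which is the identity on
$M'^\times$. Indeed, $y=cN_{M'/M}(z)$ with $c\in E^\times$ then gives
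$y=\lambda(c)N_{M'/M}(\lambda(z))$ with $\lambda(c)\in F^\times$. (This is the
elementary obstruction of Colliot-Th\'el\`ene and Sansuc \cite{CS}.)

For a Laurent extension, take the leading coefficient. In the other case, the
ring $M'[X_1,\dots,X_8]/(\varphi)$ is factorial by the Klein--Nagata theorem,
and its units are the constants. So $(M'\otimes E)^\times/M'^\times$ is a
permutation module, and the extension splits by Hilbert's Theorem 90. This
proves the claim.

Over a suitable extension $F_0$ of $k$, there is a division algebra of degree
$8$ and exponent $2$ which is not a tensor product of quaternion algebras
(\cite{Ka98}, \S5; the first examples are in \cite{ART}). By Rowen's theorem
\cite{Ro}, it has a maximal subfield $M'=F_0(\sqrt{a_1},\sqrt{a_2},\sqrt b)$.
Its class $\alpha$ is not elementary. Otherwise some $\alpha+(b,c)$ would be
split by $M$, hence would be a sum of two quaternion classes by Albert's
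theorem, and the division algebra would be a product of three quaternion
algebras.

Write $\alpha=\sum_\nu(p_\nu,q_\nu)$. Let $F_1$ be the field of rational
functions over $F_0$ in indeterminates $X_{i\nu}$, $Y_{i\nu}$, where
$1\le i\le m$, and put $\alpha_i=\sum_\nu(X_{i\nu},Y_{i\nu})$. Let $Z$ be the
product of the Weil restrictions from $M'F_1$ to $F_1$ of Severi--Brauer
varieties of the $\alpha_i$. It is geometrically integral. It has a point over
an extension $E$ of $F_1$ exactly when $M'\otimes_{F_0}E$ splits all the
$\alpha_i$, and in that case $Z_E$ is rational. Over $F_2=F_1(Z)$, the
$\alpha_i$ are thus split by the field $M'F_2$.

Let $I$ be a non-empty set of indices, and pick $i_0\in I$. Embed $F_1$ in a
Laurent extension $E$ of $F_0$ by sending $X_{i_0\nu}$ to $p_\nu+u$,
$Y_{i_0\nu}$ to $q_\nu+u$, and the other indeterminates to $1+u$, with a new
variable $u$ each time. Over $E$, the class $\alpha_{i_0}$ becomes $\alpha$ and
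the others become $0$. Hence $E(Z)$ is a field of rational functions over $E$
which contains $F_2$, and over which $\sum_{i\in I}\alpha_i=\alpha$. By
Claim~\ref{keep}, this sum is not elementary over $E(Z)$, hence not over $F_2$.

To finish, adjoin function fields of quadrics $\varphi=0$ repeatedly and pass
to the limit, as in \cite{Me92}, until every $3$-fold Pfister form is
isotropic. The resulting field $F$ satisfies $I^3F=0$, and by
Claim~\ref{keep} no non-empty subsum has become elementary.\qed

\section{Algebras of arbitrary index}

This section contains the proof of Theorem~\ref{main}. We keep the notation of
\S3 and fix $d$ with $2\le d\le n$. Adding a hyperbolic Pfister form if
necessary, we may assume that the number $N$ in \eqref{psi} is odd. The idea is
to replace the binary forms $\pf{e_{jl}}$ by generic skew-hermitian forms of
rank one over generic quaternion algebras.

\subsection{The construction}

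For $3\le l\le d$, let $Q_l=(X_l,X_l')$, where $X_l$ and $X'_l$ are
indeterminates. For $d<l\le n$, let $Q_l=(1,1)$. For $1\le j\le N$ and
$3\le l\le n$, let $z_{jl}$ be a pure quaternion of $Q_l$ whose three
coordinates are further indeterminates. Let $L$ be the field of rational
functions over $K$ in all these indeterminates. With $\gamma_l$ the canonical
involution of $Q_l$, put
\[
(B,\vartheta)=(D,\theta)_L\otimes\bigotimes_{l=3}^n(Q_l,\gamma_l),\qquad
w_j=1\otimes z_{j3}\otimes\dots\otimes z_{jn}.
\]
The algebra $B$ has degree $2^n$ and index $2^d$. Since
$\vartheta(w_j)=(-1)^nw_j$, we have a $(-1)^n$-hermitian form
$H=\qf{w_1,\dots,w_N}$ over $(B,\vartheta)$. Each
\[
\Ad\qf{w_j}\simeq(D,\theta)_L\otimes\bigotimes_{l=3}^n
\bigl(Q_l,\Int(z_{jl}^{-1})\circ\gamma_l\bigr)
\]
is a product of $n$ quaternions with orthogonal involution.

Let $Y$ be the variety of isotropic right ideals of reduced dimension
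$(N-1)2^{n-1}$ in $\Ad(H)$. This dimension is smaller than half the degree, so
$Y$ is a geometrically integral projective homogeneous variety. In particular,
it is rational over every field over which it has a point.

Over $\Omega=L(Y)$, the form $H$ is the orthogonal sum of a hyperbolic form and
a form $h$ with $\deg\Ad(h)=2^n$. We let $(A,\sigma)=\Ad(h)$. Then
$A\simeq B_\Omega$, and $(A,\sigma)$ is a Pfister algebra with involution by
Lemma~\ref{sum}.

\subsection{Two specialisations}

Let $\xi$ be an assignment of values in an extension $K'$ of $K$ to the
indeterminates, such that the $X_l$, $X'_l$ and $z_{jl}^2$ take non-zero
values. It defines an algebra $B^\xi$ and a form $H^\xi$ over $K'$.

\begin{lem}\label{spec}
Suppose $H^\xi$ is the orthogonal sum of a hyperbolic form and a form $h^\xi$
with $\deg\Ad(h^\xi)=2^n$. Then $\Omega$ embeds over $K$ in a Laurent extension
$E'$ of $K'$ such that $(A,\sigma)_{E'}\simeq\Ad(h^\xi)_{E'}$.
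\end{lem}

\begin{proof}
Embed $L$ in $E=K'\ls{u_1}\cdots\ls{u_r}$ by sending the $i$th indeterminate to
its value under $\xi$ plus $u_i$. Then $\Ad(H)_E$ comes from an Azumaya algebra
with involution over $K'[[u_1,\dots,u_r]]$, whose special fibre is
$\Ad(H^\xi)$. The scheme of isomorphisms between this algebra with involution
and the constant one with the same special fibre is smooth, and it has a point
over the residue field. By Hensel's lemma, $\Ad(H)_E\simeq\Ad(H^\xi)_E$.

It follows that $Y(E)\neq\emptyset$. So $E(Y)$ is a field of rational functions
over $E$ containing $\Omega$, and it embeds in a Laurent extension $E'$ of
$K'$. The isomorphism $(A,\sigma)_{E'}\simeq\Ad(h^\xi)_{E'}$ follows from Witt
cancellation (\S\ref{awi}).
\end{proof}

Take first $K'=K(X_3,X_3',\dots,X_d,X_d')$, and let $\xi$ leave the $X_l$ and
$X'_l$ unchanged. Choose an invertible pure quaternion $z_l$ in each $Q_l$ over
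$K'$. Send $z_{j3}$ to $(-1)^jz_3$, and $z_{jl}$ to $z_l$ for $l>3$. Then
$H^\xi=\qf{-w,w,\dots,w,-w}$ for some $w$, and Lemma~\ref{spec} applies. As
$B^\xi$ has index $2^d$ over every Laurent extension of $K'$, the index of $A$
is $2^d$.

Next take $K'=K$, and send all the $X_l$ and $X'_l$ to $1$. Each $Q_l$ becomes
$M_2(K)$, with $\gamma_l(x)=J^{-1}x^tJ$ for an alternating matrix $J$. Under
Morita equivalence, the skew-hermitian form $\qf z$ corresponds to the binary
form with matrix $Jz$, and every symmetric matrix arises in this way. Send
$z_{j3}$ to the quaternion corresponding to $c_j\pf{e_{j3}}$, and $z_{jl}$ to
the one corresponding to $\pf{e_{jl}}$ for $l>3$. Then
\[
\Ad(H^\xi)\simeq\Ad\bigl((c_1\pi_1\perp\dots\perp c_N\pi_N)\otimes\qf1\bigr).
\]
By Proposition~\ref{ind4}(i), Lemma~\ref{spec} applies with
$\Ad(h^\xi)\simeq(A_0,\sigma_0)$. Hence
$(A,\sigma)_{E'}\simeq(A_0,\sigma_0)_{E'}$ for some Laurent extension $E'$ of
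$K$ containing $\Omega$. By Proposition~\ref{ind4}(ii), $(A,\sigma)$ is
anisotropic and contains no product of three quaternions with involution.

An odd degree extension of $\Omega$ preserves the index of $A$, and embeds over
$\Omega$ in an odd degree extension of $E'$. So the last assertion of
Theorem~\ref{main} also follows from Proposition~\ref{ind4}(ii).\qed

\section{Products of four quaternions with involution}

\subsection{Proof of Theorem \ref{e8}}

Over a finite field, both conditions of the theorem hold exactly when
$(A,\sigma)$ is split and hyperbolic. We may therefore assume that $F$ is
infinite.

We use the following standard facts. Over an algebraically closed field, $E_8$
has two conjugacy classes of elements of order $2$. Their centralisers have
types $D_8$ and $E_7+A_1$, with $112$ and $128$ roots respectively. An element
of order $2$ which inverts a maximal torus has a centraliser of dimension
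$120$, so it belongs to the class of $\varepsilon$.

The key point is the following lemma. Its first part is an instance of the
density of the Borel subgroups which are opposite to their image under a split
involution (see \cite{Vu}).

\begin{lem}\label{torus}
Let $G$ be a split envelope of $(A,\sigma)$, and let $\varepsilon\in G(F)$ be
as in \S\ref{env}.
\begin{enumerate}
\item There is a split maximal torus $T$ of $G$ which is inverted by
$\varepsilon$. Thus the $2$-torsion subgroup $S\simeq(\mz/2)^8$ of $T(F)$ lies
in $Z_G(\varepsilon)(F)$.
\item For $s\in S$, let $v_s\in A^\times$ be a similitude representing the
image of $s$ in $\PGO^+(A,\sigma)$. The $v_s$ form a basis of $A$.
\end{enumerate}
\end{lem}

Let us first deduce the theorem. In the situation of the lemma, $v_s^2$ and
$\sigma(v_s)v_s$ lie in $F^\times$. So there are signs $\kappa(s)$ and
$[s,s']$ such that
\[
\sigma(v_s)=\kappa(s)v_s,\qquad v_sv_{s'}=[s,s']\,v_{s'}v_s,\qquad
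\kappa(ss')=\kappa(s)\kappa(s')[s,s'].
\]
The pairing $[\ ,\ ]$ is alternating, and it is non-degenerate because $A$ is
central. A symplectic basis of $S$ gives four commuting $\sigma$-stable
quaternion subalgebras which generate $A$. Hence $(A,\sigma)$ is a product of
quaternions with involution.

Conversely, let $(A,\sigma)$ be a product of four quaternions with involution,
of orthogonal type, with standard generators $w_1,\dots,w_8$. Apply the lemma
to the trivial class of $H^1(F,\HSpin_{16})$. We get a split torus
$T\subset E_8$, a subgroup $S\subset T\cap\HSpin_{16}$, and a basis $(v_s)$ of
$M_{16}(F)$, endowed with its hyperbolic orthogonal involution.

The map $\kappa$ is a non-degenerate quadratic form on the $\mathbb F_2$-vector
space $S$. It takes the value $-1$ exactly $120$ times, since this is the
dimension of the space of skew-symmetric elements. In the same way, the
monomials in the $w_i$ define a non-degenerate quadratic form on
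$\mathbb F_2^8$ with $120$ such values. The two forms have the same Arf
invariant, so they are isometric. Hence $S$ has a basis $s_1,\dots,s_8$ such
that the $v_{s_i}$ have the same commutation signs as the $w_i$, and the same
signs under the involution.

Put $c_i=w_i^2/v_{s_i}^2\in F^\times$. Let $F_s$ be a separable closure of $F$,
and define a homomorphism $\zeta:\Gal(F_s/F)\to S$ by
\[
[\zeta(g),s_i]=g(\sqrt{c_i})/\sqrt{c_i}\qquad(1\le i\le8).
\]
We view $\zeta$ as a cocycle with values in $\HSpin_{16}$. The corresponding
algebra with involution consists of the elements of $M_{16}(F_s)$ fixed by all
the maps $\Int(v_{\zeta(g)})\circ g$. It contains the elements
$\sqrt{c_i}\,v_{s_i}$, which satisfy the same relations as the $w_i$. So it is
isomorphic to $(A,\sigma)$. On the other hand, the class of $\zeta$ in
$H^1(F,E_8)$ comes from $H^1(F,T)$, which is trivial by Hilbert's Theorem 90.
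Thus $(A,\sigma)$ has a split envelope.\qed

\begin{proof}[Proof of Lemma \ref{torus}]
The Borel subgroups $B$ of $G$ which are opposite to
$\varepsilon B\varepsilon^{-1}$ form an open subset of the variety of Borel
subgroups. This subset is not empty, because $\varepsilon$ inverts a maximal
torus over an algebraic closure. Since $G$ is split, the variety is rational.
As $F$ is infinite, we may choose such a $B$ defined over $F$.

Then $T=B\cap\varepsilon B\varepsilon^{-1}$ is a maximal torus. It is split,
since it lies in a Borel $F$-subgroup of a split group. The element
$\varepsilon$ normalises $T$ and exchanges positive and negative roots. So it
acts as the longest element of the Weyl group, which is $-1$. This proves (i).

Consequently, $\varepsilon$ acts as $-1$ on the Lie algebra of $T$, and
exchanges the root spaces of $\beta$ and $-\beta$ for each root $\beta$. The
Lie algebra $\mathfrak k$ of $Z_G(\varepsilon)$ is thus a direct sum of $120$
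lines, one for each pair $\pm\beta$, on which $s\in S$ acts by $\beta(s)$. If
$s\ne1$, its centraliser in $G$ has $112$ or $128$ roots. So its fixed space in
$\mathfrak k$ has dimension $56$ or $64$.

We claim that $\Trd(v_s)=0$ for $s\neq1$. We may identify $\mathfrak k$ with
$\Skew(A,\sigma)$, on which $s$ acts by $\Int(v_s)$. Extend scalars to an
algebraic closure, and scale $v_s$ into an isometry of a quadratic space of
dimension $16$. Then $v_s^2=\pm1$.

If $v_s^2=-1$, the two eigenspaces of $v_s$ are totally isotropic. Both have
dimension $8$, and the trace is $0$. If $v_s^2=1$, with eigenspaces of
dimensions $p$ and $16-p$, the fixed space in $\mathfrak k$ has dimension
\[
\binom p2+\binom{16-p}2=56+(p-8)^2 .
\]
This equals $56$ or $64$ only for $p=8$, and the trace is again $0$.

Since $v_sv_{s'}^{-1}\in F^\times v_{ss'}$, we get $\Trd(v_sv_{s'}^{-1})=0$ for
$s\ne s'$, whereas $\Trd(1)=16\ne0$. Hence the $256$ elements $v_s$ are
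linearly independent, which proves (ii).
\end{proof}

\subsection{Cohomological invariants}

Assume now that $F$ has characteristic $0$. Let
$r(G)\in H^3(F,\mathbb Q/\mz(2))$ be the Rost invariant of a group $G$ of type
$E_8$. When $r(G)=0$, Semenov (\cite{Se}, \S8) constructs a class
$e_5(G)\in H^5(F,\mz/2)$ which vanishes if and only if $G$ splits over an
extension of $F$ of odd degree.

\begin{coro}\label{coh}
Let $(A,\sigma)$ be an algebra with orthogonal involution of degree $16$ over a
field $F$ of characteristic $0$.
\begin{enumerate}
\item Suppose $F$ has no proper extension of odd degree. Then $(A,\sigma)$ is a
product of quaternions with involution if and only if it has an envelope $G$
with $r(G)=0$ and $e_5(G)=0$.
\item Suppose $(A,\sigma)$ is a Pfister algebra with involution, and the
division algebra Brauer equivalent to $A$ is a tensor product of quaternion
algebras (as it is in index at most $4$). If $I^5F=0$, then $(A,\sigma)$
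becomes a product of quaternions with involution over an extension of odd
degree.
\item Assertion {\rm(ii)} is false if $I^5F=0$ is weakened to $I^6F=0$.
\end{enumerate}
\end{coro}

\begin{proof}
Assertion (i) follows from Theorem~\ref{e8} and Semenov's theorem.

In (ii), the discriminant and Clifford invariant of $\sigma$ vanish, so there
is an envelope $G$. By (\cite{Ga}, \S6), $r(G)$ vanishes over $F_A$. By
\cite{Pe}, the kernel of restriction from $F$ to $F_A$ on
$H^3(\,\cdot\,,\mathbb Q/\mz(2))$, taken modulo the classes $(c)\cup[A]$, is
isomorphic to the torsion of $\CH^2$ of the Severi--Brauer variety of the
underlying division algebra. This torsion is trivial for a conic, and also for
a decomposable division algebra of exponent $2$ (\cite{Ka98}, Proposition 5.3).
Hence $r(G)=(c)\cup[A]$ for some $c\in F^\times$.

Twisting by the class of $c$ in $H^1(F,\mu_2)$, where $\mu_2$ is the centre of
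$\HSpin_{16}$, leaves $(A,\sigma)$ unchanged and adds $(c)\cup[A]$ to the Rost
invariant (\cite{Ga}, \S\S5--6). So we may assume $r(G)=0$. Since $I^5F=0$, we
have $H^5(F,\mz/2)=0$ by Voevodsky's theorem \cite{Vo}. Thus $G$ splits over an
extension of odd degree, and Theorem~\ref{e8} applies.

For (iii), take $n=4$ in Proposition~\ref{ind4}. The base field $K$ is a
Laurent extension in three variables of a field with $I^3=0$, so $I^6K=0$ by
Springer's theorem.
\end{proof}

\begin{rema}
Some questions are left open. We do not know whether a Pfister involution can
fail to stabilise any quaternion subalgebra at all. Our division algebras are
tensor products of quaternion algebras when the involution is forgotten, and we
do not know whether this is forced. We have no analogue of Theorem~\ref{e8} in
degree greater than $16$, and we have not removed the extension of odd degree
from Corollary~\ref{coh}(ii).
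\end{rema}

\begin{thebibliography}{KMRT}
\small

\bibitem[ART]{ART} S. A. Amitsur, L. H. Rowen and J.-P. Tignol, Division
algebras of degree 4 and 8 with involution, \emph{Israel J. Math.} 33 (1979),
133--148.

\bibitem[BPQ]{BPQ} E. Bayer-Fluckiger, R. Parimala and A. Qu\'eguiner-Mathieu,
Pfister involutions, \emph{Proc. Indian Acad. Sci. Math. Sci.} 113 (2003),
365--377.

\bibitem[Be]{Be} K. J. Becher, A proof of the Pfister factor conjecture,
\emph{Invent. Math.} 173 (2008), 1--6.

\bibitem[CS]{CS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, La descente sur
les vari\'et\'es rationnelles, II, \emph{Duke Math. J.} 54 (1987), 375--492.

\bibitem[Ga]{Ga} S. Garibaldi, Orthogonal involutions on algebras of degree 16
and the Killing form of $E_8$ (with an appendix by K. Zainoulline),
\emph{Contemp. Math.} 493 (2009), 131--162; arXiv:0712.4133.

\bibitem[Ho]{Ho} D. W. Hoffmann, Similarity of quadratic forms and
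half-neighbors, \emph{J. Algebra} 204 (1998), 255--280.

\bibitem[Ka98]{Ka98} N. A. Karpenko, Codimension 2 cycles on Severi--Brauer
varieties, \emph{$K$-Theory} 13 (1998), 305--330.

\bibitem[Ka10]{Ka10} N. A. Karpenko, Hyperbolicity of orthogonal involutions,
\emph{Doc. Math.}, Extra Volume Suslin (2010), 371--392.

\bibitem[KMRT]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol,
\emph{The book of involutions}, AMS Colloquium Publications 44, 1998.

\bibitem[Lam]{Lam} T. Y. Lam, \emph{Introduction to quadratic forms over
fields}, Graduate Studies in Mathematics 67, AMS, 2005.

\bibitem[Me81]{Me81} A. S. Merkurjev, On the norm residue symbol of degree 2,
\emph{Soviet Math. Dokl.} 24 (1981), 546--551.

\bibitem[Me92]{Me92} A. S. Merkurjev, Simple algebras and quadratic forms,
\emph{Math. USSR Izv.} 38 (1992), 215--221.

\bibitem[Pe]{Pe} E. Peyre, Products of Severi--Brauer varieties and Galois
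cohomology, \emph{Proc. Sympos. Pure Math.} 58.2 (1995), 369--401.

\bibitem[QT12]{QT12} A. Qu\'eguiner-Mathieu and J.-P. Tignol, Cohomological
invariants for orthogonal involutions on degree 8 algebras,
\emph{J. $K$-Theory} 9 (2012), 333--358.

\bibitem[QT18]{QT18} A. Qu\'eguiner-Mathieu and J.-P. Tignol, Orthogonal
involutions on central simple algebras and function fields of Severi--Brauer
varieties, \emph{Adv. Math.} 336 (2018), 455--476; arXiv:1807.07045.

\bibitem[Ro]{Ro} L. H. Rowen, Central simple algebras, \emph{Israel J. Math.}
29 (1978), 285--301.

\bibitem[Se]{Se} N. Semenov, Motivic construction of cohomological invariants,
\emph{Comment. Math. Helv.} 91 (2016), 163--202; arXiv:0905.4384.

\bibitem[Si]{Si} A. S. Sivatski, Applications of Clifford algebras to
involutions and quadratic forms, \emph{Comm. Algebra} 33 (2005), 937--951.

\bibitem[Vo]{Vo} V. Voevodsky, Motivic cohomology with $\mz/2$-coefficients,
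\emph{Publ. Math. IH\'ES} 98 (2003), 59--104.

\bibitem[Vu]{Vu} T. Vust, Op\'eration de groupes r\'eductifs dans un type de
c\^ones presque homog\`enes, \emph{Bull. Soc. Math. France} 102 (1974),
317--333.

\end{thebibliography}

\end{document}
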